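# Universality and Undecidability for Stein Structures on 4-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Gompf, every open, oriented 4-manifold built from handles of index at most 2 is homeomorphic to a Stein surface. We show that the corresponding smooth question has no algorithmic answer. From any finite set of Wang tiles we construct a finite Kirby diagram without 3-handles whose universal cover admits a Stein structure exactly when the tiles tile the plane. Undecidability persists among smoothings of a single topological manifold. Every centrally symmetric set of vertices of a cube is shown to be the complete set of Chern classes of Stein structures on some simply connected 4-manifold. For compact 4-manifolds, existence of a Stein structure is undecidable in general, and NP-hard in the absence of 3-handles.

## 0. Introduction

A basic problem of complex geometry is to determine which smooth manifolds admit Stein structures, and in which homotopy classes of almost-complex structures. Above real dimension 4, Eliashberg [E] reduced the problem to topology. If a manifold can be built without handles of index above the middle dimension, then each of its almost-complex structures is homotopic to a Stein structure. In dimension 4, the construction also requires a bound on the framing of each 2-handle. Gompf [G1] developed this requirement into a calculus of Legendrian diagrams, and showed that it disappears in the topological category.

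We will call an oriented 4-dimensional handlebody, finite or infinite, a *2-handlebody* if all of its handles have index at most 2. A *Stein class* of an open, oriented 4-manifold is the first Chern class of a Stein structure inducing its orientation. When $H^2$ has no 2-torsion, as in our examples, an almost-complex structure on a 2-handlebody is determined up to homotopy by its Chern class.

**Theorem 0.1** (Gompf [G1, Theorem 3.1]). *The interior of any 2-handlebody is homeomorphic to a Stein surface, and every homotopy class of almost-complex structures on it is realized in this way.*

This leaves the smooth question, which was pointed out in [G1] as a delicate one: is a given smooth 2-handlebody Stein, and what are its Stein classes? The adjunction inequality [AM], [LM] gives a necessary condition. It has been used to produce homeomorphic Stein and non-Stein manifolds [AY] and to control minimal genera in exotic smoothings [G2]. A Legendrian diagram gives a sufficient condition, but the failure of one handle decomposition to be Legendrian proves nothing, even when there is a single 2-handle [MPV]. One might hope to close the gap with an effective criterion. We show that there is none.

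Our main result (Theorem 4.1) assigns to each finite set of Wang tiles a compact 2-handlebody with fundamental group $\mathbb Z^2$. The Stein classes of the universal cover of its interior correspond, up to sign, to the tilings of the plane. It follows that no algorithm decides from a finite Kirby diagram without 3-handles whether this universal cover is Stein (Corollary 4.2). After adding Casson handles, we can arrange all of these covers to be homeomorphic to one another. By Theorem 0.1 and Eliashberg's theorem, the same question always has the answer yes when asked up to homeomorphism, or after multiplying by $\mathbb R^2$. We also obtain a compact 2-handlebody whose only Stein cover is the universal one, and a periodic 4-manifold that is Stein but has no computable Stein class (Corollary 4.3).

The sets of Stein classes turn out to be equally unrestricted. Every centrally symmetric set of vertices of the $n$-cube is the set of all Stein classes of a smoothing of one simply connected topological manifold, depending only on $n$ (Theorem 3.1). For compact 2-handlebodies, deciding whether there is a Stein structure is NP-hard (Theorem 4.4). These results all come from a single construction (Theorem 2.2). It turns any system of "not-all-equal" constraints on variables with values $\pm1$ into a 2-handlebody whose Stein classes are exactly the solutions.

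The construction assigns a 0-handle to each variable, and changes the sign of the variable by conjugating the complex structure on that 0-handle. Only three strands cross each 1-handle, so the resulting diagrams all describe the same smooth manifold. The contact framings do change. A curve visiting several variables gains a half twist at each change of sign, and we frame it so that it satisfies Eliashberg's bound precisely when the signs are not all equal. Embedded spheres then show that every Stein structure obeys the same constraints, whatever its handle decomposition.

The use of a 1-handle to improve a contact framing comes from [G1, Figure 20], and Yasui [Y] exploited it by spending zigzags of other components. Conjugating pieces of a manifold independently is in the spirit of McMullen and Taubes [MT]. Satisfiability was encoded in a genus problem, in dimension 3, by Agol, Hass and Thurston [AHT].

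Two limitations should be stated. We do not know whether the problem is decidable for *compact* 2-handlebodies. (With 3-handles allowed it is not, for the more elementary reason given in Proposition 4.5.) Our method also needs second homology, so it does not address the question in [G1] of whether a large exotic $\mathbb R^4$ can be Stein.

## 1. Legendrian diagrams

In this section, we recall the two known theorems on Stein surfaces that we need, and prove a lemma on 1-handles that are crossed by three strands.

We follow the conventions of [G1, Sections 1 and 2]. The contact form on $\mathbb R^3$ is $dz+x\,dy$, fronts are drawn in the $y$-$z$ plane, and at a crossing the strand of smaller slope is in front. A *Legendrian diagram* has a box for each 0-handle, containing the front of a tangle. Each 1-handle joins a ball on the right side of a box to a ball on the left side of a box, and matches the strands ending there in order. Only one box is used in [G1], but the gluing at a 1-handle is local, so we may use any locally finite arrangement of boxes.

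The contact framing is spanned by $\partial/\partial z$. It differs from the blackboard framing by a left half twist at each cusp. For an oriented, nullhomologous knot $K$ with writhe $w$, having $t_-$ downward and $t_+$ upward cusps,
$$tb(K)=w-\tfrac12(t_-+t_+),\qquad r(K)=\tfrac12(t_--t_+).$$
Let $CH_+$ denote the Casson handle with a single positive self-plumbing at each stage.

**Theorem 1.1** ([E]; [G1, Theorem 1.3, Proposition 2.3 and the discussion before Theorem 3.4]). *Let $X$ be obtained by attaching a 2-handle along each component of a Legendrian diagram, with framing one less than the contact framing. Then $\operatorname{int}X$ has a Stein structure, and $X$ is a Stein domain if it is compact. If a component $K$ is nullhomologous, then $c_1$ has value $r(K)$ on the homology class of its handle. The assertions about $\operatorname{int}X$ remain true if we also attach copies of $CH_+$, with framing 0, along Legendrian unknots with $tb=-1$.*

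Adding a zigzag lowers the contact framing by 1. Thus, any framing strictly below the contact framing is also allowed, at the cost of changing the rotation number of that component.

**Theorem 1.2** (Adjunction inequality [AM], [LM]; see [GS, Theorem 11.4.7]). *If a closed, connected, oriented surface of genus $g\ge 0$ is smoothly embedded in a Stein surface and represents a nonzero class $\alpha$, then*
$$\alpha^2+|\langle c_1,\alpha\rangle|\le 2g-2 .$$

We specify fronts by words, read from left to right, with the strands at each stage numbered from the top. The letter $\sigma_i$ is a crossing of strands $i$ and $i+1$. The letter $l_i$ is a left cusp creating strands in positions $i$ and $i+1$, and $r_i$ is a right cusp joining the strands in those positions.

Let $\rho(x,y,z)=(-x,y,-z)$. This rotation of $\mathbb R^3$ preserves the contact planes and reverses their orientation. It reflects each front in a horizontal line, and preserves contact framings when these are regarded as line fields.

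Now let $h=[0,1]\times D^3$ be a 1-handle. Identify $\partial D^3$ with $\mathbb R^2\cup\{\infty\}$, where $\mathbb R^2$ is the $x$-$z$ plane, so that $\rho$ acts on $D^3$ as the half turn about the axis through $0$ and $\infty$. We consider 3-strand braids in $[0,1]\times\mathbb R^2$ whose endpoints lie in a fixed $\rho$-invariant triple of points on the $z$-axis. A *framing* of a strand is a field of lines in $\mathbb R^2$ along it.

Let $f_i$ be the number of turns made by the framing of strand $i$, and let $\ell_{ij}$ be the number of turns made by the vector from strand $i$ to strand $j$. Right-handed turns count positively, and half-integers are allowed. In particular, $2\ell_{ij}$ is the signed number of crossings of the two strands when both are directed to the right. For $\{i,j,k\}=\{1,2,3\}$, set
$$I_i=f_i-\ell_{ij}-\ell_{ik}+\ell_{jk}.$$
These numbers add under concatenation of framed braids.

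**Lemma 1.3.** *Let $b$ and $b'$ be 3-strand braids. Let $\psi$ be a diffeomorphism of $\{0,1\}\times D^3$ that is either the identity or $\rho$ on each end. Suppose $\psi$ sends the two endpoints of each strand of $b$ to those of a strand of $b'$. Then $\psi$ extends to a diffeomorphism of $h$ that carries $b$ to $b'$ and preserves each $I_i$, for every framing of $b$.*

*Proof.* Extend $\psi$ by a path of rotations about the axis of $\rho$. This adds the same number to every $f_i$ and every $\ell_{ij}$, so it preserves each $I_i$. We may therefore assume that $\psi$ is the identity.

Then $b'$ is isotopic to $b$ followed by a pure braid. The pure braid group is generated by full twists of two strands $j,k$ in a disk $D\subset\mathbb R^2$ that misses the third strand $i$. It suffices to insert such a twist by a diffeomorphism of $h$ fixing both ends. Choose spherical coordinates in which $D$ is a cap around one pole and strand $i$ lies at the other. Apply the loop of rotations about this axis, near one end of $h$. This inserts the twist, adds 1 to each of $f_j$, $f_k$ and $\ell_{jk}$, and leaves $\ell_{ij}$ and $\ell_{ik}$ unchanged. It subtracts 1 from $f_i$, since a rotation of the sphere has opposite senses at the two poles. All three numbers $I_i,I_j,I_k$ are unchanged.

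Finally, an isotopy of braids fixing the endpoints extends over $h$ and changes none of the numbers. ∎

**Example 1.4.** Consider three strands consisting of an adjacent pair $P,Q$, called the *band*, and a third strand $M$ above or below it. We will use two Legendrian tangles on these strands. Each is smoothly isotopic to a braid, and we give it the contact framing. Note that a zigzag whose middle segment crosses another strand straightens to a negative braid crossing.

The tangle $A$ exchanges $P$ and $Q$. If they occupy positions $i,i+1$, then
$$A=l_{i+2}\,\sigma_{i+1}\,r_i .$$
Thus, the upper strand $P$ makes a zigzag across $Q$. Here $f_P=-1$ and $\ell_{PQ}=-\frac12$, and the other terms vanish. Hence,
$$I_M(A)=-\tfrac12,\qquad I_P(A)+I_Q(A)=0 .$$

The tangle $B$ moves the band to the other side of $M$. If the band begins on top, then
$$B=l_4\,l_6\,\sigma_5\,\sigma_3\,\sigma_4\,\sigma_2\,r_1\,r_1 ,$$
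and otherwise $B$ is the image of this front under $\rho$. Thus, $P$ and $Q$ are vertical push-offs of each other, and make a zigzag together across $M$. Here $f_P=f_Q=\ell_{PQ}=-1$, $\ell_{MP}=\ell_{MQ}=-\frac12$ and $f_M=0$. Hence,
$$I_M(B)=I_P(B)=I_Q(B)=0 .$$

## 2. Handlebodies built from formulas

We now give the construction on which the rest of the paper depends.

**Definition 2.1.** A *formula* $\Phi$ consists of countable sets of *variables* and *clauses*. A clause is a finite, cyclically ordered list of at least two distinct variables, each with a sign. An *occurrence* is a pair $o=(v,c)$ with the variable $v$ in the clause $c$. We write $\eta_o=\pm1$ for its sign and $o^+$ for the next occurrence in $c$. Each variable must have a finite, nonzero number of occurrences.

An *assignment* $a$ gives each variable a value $a_v=\pm1$, and so gives each occurrence $o=(v,c)$ a value $\varepsilon_o=\eta_oa_v$. Let $d_c(a)$ be the number of occurrences $o$ of $c$ with $\varepsilon_o\ne\varepsilon_{o^+}$. This number is even. We say that $a$ *satisfies* $c$ if $d_c(a)>0$, that is, if the values of the occurrences of $c$ are not all equal. Each clause is declared *active* or *inactive*, and a *solution* is an assignment satisfying every active clause.

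**Theorem 2.2.** *For every formula $\Phi$ there is a 2-handlebody $X(\Phi)$, compact when $\Phi$ is finite, such that $H_1(X(\Phi))$ is free and $H_2(X(\Phi))$ has a basis $\{\alpha_o\}$ indexed by the occurrences. The Stein classes of $\operatorname{int}X(\Phi)$ are precisely the classes $c_a$ defined by*
$$\langle c_a,\alpha_o\rangle=\eta_oa_v,\qquad o=(v,c),$$
*where $a$ ranges over the solutions of $\Phi$. When $\Phi$ is finite, each of these classes comes from a Stein domain structure on $X(\Phi)$.*

We will draw a framed Legendrian diagram for every assignment, whether or not it is a solution. The basic piece is the 3-strand front
$$T=l_3\,\sigma_2\,\sigma_4\,r_3\,\sigma_2 .$$
The top strand $M$ runs straight across. Below it, the incoming band ends in a right cusp, which is clasped with a left cusp. The two strands from this left cusp cross once and leave as the outgoing band.

*Variable boxes.* Suppose $v$ has $m$ occurrences, and number them. Let $U=l_1\sigma_1r_1$ be the figure-eight front, an unknot with $tb=-2$. Let $U_1,\dots,U_m$ be copies of $U$ translated by small, distinct amounts in the $z$-direction. For each $j$, make the following changes.

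1. Open the right cusp of $U_j$ into a thin band running to the right side of the box.
2. Bring in a thin band from the left side of the box, ending in a right cusp that clasps the left cusp of $U_j$.
3. Draw a strand without cusps across the box, lying above $U_j$ and these two bands, and adjacent to the bands at both sides of the box.

We take the bands so thin that those of index $j$ miss the fronts of all other bands and of all $U_i$ with $i\ne j$. The strand in (3) may cross strands of other indices in any generic way. On each side of the box, enclose the three endpoints of index $j$ in their own ball. Call the result $T_v$. Erasing everything not of index $j$ leaves a copy of $T$, which we assign to the $j$th occurrence.

Orient the strands in (3) to the right. The two strands of a band will always be oppositely oriented. We say that the band has *phase* $+1$ if its lower strand points right, and phase $-1$ otherwise. In the copy of $T$ assigned to $o$, give phase $\eta_o$ both to the incoming band and to the band issuing from the left cusp. The two crossings of the clasp are then positive.

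Given an assignment $a$, the box of $v$ contains $T_v$ if $a_v=1$, and its oriented image $\rho(T_v)$ if $a_v=-1$. In either case, the occurrence $o$ has incoming phase $\varepsilon_o$ and outgoing phase $-\varepsilon_o$. Its strand $M$ lies above the band if $a_v=1$, and below it otherwise.

*Connectors.* For each occurrence $o$, take one more box, with three strands. Join its left side by a 1-handle to the outgoing ball of $o$, and its right side by a 1-handle to the incoming ball of $o^+$. In this box, insert $A$ if $\varepsilon_o=\varepsilon_{o^+}$. Then insert $B$ if the variables of $o$ and $o^+$ have different values. The first choice matches the phases and the second matches the positions of $M$. Smoothly, this box and its two 1-handles form a single 1-handle containing a braid. We call it the *connector* of $o$.

We now have a 1-handlebody $Z_a$ with an oriented Legendrian link $L_a$ in its boundary. For each occurrence $o$ there is a component $K_o$. It has its left cusp in the copy of $T$ assigned to $o$, runs as a band through the connector, and ends in the clasp at $o^+$. For each clause $c$ there is a component $M_c$, running once through each connector of $c$. Frame these components as follows:

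- $K_o$ has the contact framing minus 1.
- $M_c$ has the contact framing minus $\frac12d_c(a)$ if $c$ is active, and minus $\frac12d_c(a)+1$ if $c$ is inactive.

Let $Z$ and $L$ denote $Z_a$ and $L_a$ for the assignment $a\equiv1$. We define $X(\Phi)$ by attaching 2-handles to $Z$ along $L$.

The band of $K_o$ can be retracted out of the connector when the other components are erased, so $K_o$ is an unknot in a ball. Let $\alpha_o$ be the class of its handle. The curves $M_c$ run over disjoint sets of connectors, once each, so they form part of a basis of $H_1(Z)$. The homology of $X(\Phi)$ is therefore as claimed.

**Lemma 2.3.** *In $L_a$, we have $tb(K_o)=-2$ and $r(K_o)=\varepsilon_o$.*

*Proof.* Outside the connector, $K_o$ has two cusps and one self-crossing, which is negative. A copy of $A$ adds two cusps and one positive self-crossing. A copy of $B$ adds four cusps and two positive self-crossings. This gives $tb=-2$.

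Write $\varepsilon=\varepsilon_o$. The left cusp of $K_o$ contributes $\varepsilon/2$ to the rotation number, and a right cusp closing a band of phase $p$ contributes $-p/2$. The contributions of the cusps of $B$ cancel. If $A$ is absent, then $p=-\varepsilon$, so $r=\varepsilon$. If $A$ is present, then its zigzag contributes $\varepsilon$ and $p=\varepsilon$, so again $r=\varepsilon$. ∎

**Lemma 2.4.** *For every assignment $a$, there is an orientation-preserving diffeomorphism $\varphi_a:Z_a\to Z$ carrying $L_a$ to $L$ as a framed, oriented, labeled link. On each variable 0-handle it depends only on the value of that variable, and on each connector it depends only on the values at the two ends.*

*Proof.* On the 0-handle of $v$, let $\varphi_a$ be the identity if $a_v=1$, and the extension of $\rho$ over the 4-ball if $a_v=-1$. This matches the oriented tangles and their contact framings.

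The three strands of a connector are distinguished from one another: one is $M$, and the other two point in opposite directions. The maps on the 0-handles respect this distinction. Thus, Lemma 1.3 extends $\varphi_a$ over each connector, carrying its braid $b_a$ to the corresponding braid $b$ of $L$. On strand $i$, the image of the contact framing of $b_a$ exceeds the contact framing of $b$ by $I_i(b_a)-I_i(b)$.

By Example 1.4, these differences cancel on the two strands of $K_o$, so its framing is preserved. If $c$ has $n$ occurrences, then $A$ appears $n-d_c(a)$ times in its connectors. The sum of $I_M$ along $M_c$ is therefore $\frac12(d_c(a)-n)$. It follows that the contact framing minus $\frac12d_c(a)$ is carried to the contact framing minus $\frac12d_c(1)$, as required. ∎

**Lemma 2.5.** *The following classes are represented by smoothly embedded spheres in $\operatorname{int}X(\Phi)$.*

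(a) *The class $\alpha_o$, with square $-3$, for each occurrence $o$.*

(b) *The class $\eta_o\alpha_o-\eta_{o'}\alpha_{o'}$, with square $-2$, for distinct occurrences $o,o'$ of the same variable.*

(c) *The class $\sum_{o\in c}\alpha_o$, with square $-n$, for each active clause $c$ with $n$ occurrences.*

*Proof.* In each case, we may erase the 2-handles that are not involved. Part (a) holds because $K_o$ is an unknot with framing $-3$.

For (b), keep only $K_o$ and $K_{o'}$. Their bands run through different connectors and end in boxes of other variables, where the knots they clasped have been erased. Retracting both bands leaves two of the copies $U_j$. These are push-offs of each other along the contact framing. They cobound an annulus, and have linking number $-2$ when oriented in parallel. The orientations $\eta_oK_o$ and $\eta_{o'}K_{o'}$ are parallel. The annulus and the two cores thus form a sphere in the given class, with square $-3-3+4=-2$.

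For (c), keep only $M_c$ and the knots $K_o$ with $o\in c$. Since the variables of $c$ are distinct, their 0-handles and the connectors of $c$ form a copy of $S^1\times D^3$. Write $d=d_c(1)$. In the diagram of this $S^1\times D^3$, the curve $M_c$ runs straight across the top, with framing $-d/2$. Below it is a band interrupted by $n$ clasps. The band has $n$ right half twists from the copies of $T$, and $n-d$ left half twists from the copies of $A$.

An unoriented clasp is invariant under $\rho$, so half twists can be moved past the clasps. We collect them into $d/2$ full right twists. By Lemma 1.3, we can remove these twists while raising the framing of $M_c$ to 0. Now $M_c$ is a 0-framed meridian of the dotted circle representing the 1-handle, and both can be erased.

What remains is the closure in $S^3$ of a row of $n$ positive clasps with no twisting. This connected diagram has $n$ components and $2n$ crossings. Seifert's algorithm gives $n+2$ circles, one along each edge of the band and one inside each clasp. The Seifert surface has Euler characteristic $2-n$, so it is planar. Adding the cores of the handles gives a sphere, whose square is $-3n+2n=-n$. ∎

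*Proof of Theorem 2.2.* Let $a$ be a solution. Then $d_c(a)\ge2$ for every active clause, so every $M_c$ in $L_a$ has framing strictly below its contact framing. After adding zigzags to these components, we may apply Theorem 1.1. By Lemma 2.4, this gives a Stein structure on $\operatorname{int}X(\Phi)$, and a Stein domain structure in the finite case. By Lemma 2.3, its Chern class is $c_a$.

Conversely, consider any Stein surface containing $\operatorname{int}X(\Phi)$ as an oriented open subset. The spheres of Lemma 2.5 have nonzero squares, so Theorem 1.2 applies to them. By (a), $|\langle c_1,\alpha_o\rangle|\le1$. This number is odd because $\alpha_o^2$ is, so it equals 1. By (b), $\eta_o\langle c_1,\alpha_o\rangle$ depends only on the variable of $o$. Hence, $c_1$ restricts to $c_a$ for some assignment $a$. By (c), every active clause with $n$ occurrences has
$$\Big|\sum_{o\in c}\varepsilon_o\Big|\le n-2 .$$
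Thus, $a$ is a solution. ∎

To control the fundamental group, we will attach further handles. The converse just proved is unaffected by this, and the next proposition shows that existence can also be retained. Let $G$ be either the trivial group or $\mathbb Z^2$. Suppose $G$ acts on $\Phi$, preserving all of its structure and acting freely on the variables and on the clauses. Making all choices equivariantly, we obtain a free action on $X(\Phi)$.

**Proposition 2.6.** *Let $L'$ be a locally finite, $G$-invariant link in $\partial Z-L$. There is a $G$-invariant framing of $L'$ such that the 2-handlebody $X'$ obtained from $X(\Phi)$ by attaching handles along $L'$ has the following property. If a solution $a$ is invariant under a subgroup $H\subset G$, then $\operatorname{int}X'/H$ has a Stein structure whose lift has Chern class $c_a$ on $X(\Phi)$. The same holds after attaching $CH_+$ along a 0-framed meridian of each $K_o$.*

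*Proof.* Choose disjoint tubular neighborhoods of the components of $L'$ in $\partial Z-L$, equivariantly. Use $\varphi_a$ to transport the contact structure of $\partial Z_a$ to $\partial Z$. Each neighborhood meets finitely many handles. By the last sentence of Lemma 2.4, it therefore receives only finitely many contact structures as $a$ ranges over all assignments. For each of these, isotope the core to a Legendrian knot within the neighborhood. Choose a framing strictly below all of the resulting contact framings. Do this for one component in each orbit, and extend by the action of $G$.

For a solution $a$, every component of $L\cup L'$ is now Legendrian, with framing strictly below its contact framing. The zigzags needed for Theorem 1.1 can be added $H$-equivariantly, and none is needed on any $K_o$. The diagram then descends to the quotient by $H$. For the last assertion, use small Legendrian meridians with $tb=-1$. ∎

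## 3. Prescribing the Stein classes

The set of Stein classes of a manifold is always symmetric about the origin, since a Stein structure can be conjugated. We show that within a suitable cube there is no other restriction, even if the homeomorphism type is fixed.

**Theorem 3.1.** *Let $n\ge2$ and $N=n2^{n-1}$. Let $V$ be the topological manifold $\#N(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$ minus a point. There is a monomorphism $\iota:\mathbb Z^n\to H^2(V;\mathbb Z)$ such that, for every $S\subset\{\pm1\}^n$ with $S=-S$, some smoothing $V_S$ of $V$ is the interior of a 2-handlebody and has $\iota(S)$ as its set of Stein classes.*

*There is also a compact manifold $X_S$, made from the 4-ball by attaching $N$ 2-handles, whose Stein classes are the image of $S$ under a monomorphism $\mathbb Z^n\to H^2(X_S;\mathbb Z)$. Here one may use either Stein domain structures on $X_S$ or Stein structures on its interior.*

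*Proof.* Take $n$ variables. For each pair $\pm\eta\in\{\pm1\}^n$, form a clause containing all of them, with signs $\eta$. An assignment $a$ fails to satisfy this clause exactly when $a=\pm\eta$. Declare the clause active if $\eta\notin S$. The resulting formula has $N$ occurrences, and its set of solutions is $S$.

The 1-handlebody $Z$ is a thickened graph, whose vertices are the variables and whose edges are the connectors. The clauses are edge-disjoint cycles. Delete one edge from each cycle, and choose a spanning tree in the connected graph that remains. For each remaining edge outside the tree, choose a knot in $\partial Z-L$ that runs once over that edge and otherwise stays over the tree. Apply Proposition 2.6 to these knots, and call the result $X_S$.

The tree joins the 0-handles into one. The new 2-handles cancel their edges, and then each $M_c$ cancels the edge deleted from $c$. Thus, $X_S$ consists of a 4-ball and the $N$ handles on the knots $K_o$. The classes $\alpha_o$ form a basis of $H_2(X_S)$. Their intersection matrix $Q$ is the linking matrix of the knots $K_o$ in $\partial Z$, so it does not depend on $S$. By Proposition 2.6 and the proof of Theorem 2.2, the Stein classes of $X_S$ are the classes $c_a$ with $a\in S$. The formula defining $c_a$ extends to a monomorphism on $\mathbb Z^n$.

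Now attach $CH_+$ along a 0-framed meridian of each $K_o$, and let $V_S$ be the interior. Each Casson handle adds a class $\beta_o$, and in the basis $\{\alpha_o,\beta_o\}$ the intersection matrix is
$$\begin{pmatrix}Q&I\\ I&0\end{pmatrix}.$$
The class $\beta_o$ is represented by a sphere with one double point, and hence by an embedded torus of square 0. By Theorem 1.2, every Stein class vanishes on it. The Stein classes of $V_S$ are therefore the classes $c_a$ with $a\in S$, extended by zero on each $\beta_o$.

By Freedman [F], replacing the Casson handles by ordinary 2-handles does not change the homeomorphism type of the interior. This replacement gives the double of $X_S$ minus a point. The double is closed, smooth and simply connected, and its form is odd with rank $2N$ and signature 0. By Freedman's classification [F], any isomorphism from the displayed form to that of $V$ is induced by a homeomorphism $V_S\to V$. Using the same isomorphism for every $S$ defines $\iota$. ∎

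## 4. Undecidability

A *Wang tile* is a unit square with colored edges. A *tiling* by a finite, nonempty set $\tau$ of such tiles is a map $\mathbb Z^2\to\tau$ for which neighboring tiles agree in color along their common edge. The group $\mathbb Z^2$ acts on the set of tilings by translation.

Let $V_\infty$ be the topological manifold obtained from $\mathbb R^4$ by summing with $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ at each point of an infinite, closed, discrete set. Any two such sets are equivalent under an orientation-preserving diffeomorphism of $\mathbb R^4$, so the choice is immaterial.

**Theorem 4.1.** *There is an algorithm that assigns to each set $\tau$ of Wang tiles a compact, connected 2-handlebody $X_\tau$, with $\pi_1(X_\tau)=\mathbb Z^2$, such that the following hold.*

(a) *The Stein classes of the universal cover of $\operatorname{int}X_\tau$, taken up to sign, correspond bijectively and $\mathbb Z^2$-equivariantly to the tilings by $\tau$.*

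(b) *The cover of $\operatorname{int}X_\tau$ associated to a subgroup $H\subset\mathbb Z^2$ admits a Stein structure if and only if there is an $H$-invariant tiling.*

(c) *Attaching $CH_+$ to $X_\tau$ along finitely many specified meridians yields a manifold whose interior still satisfies* (a) *and* (b), *and has universal cover homeomorphic to $V_\infty$.*

With the opposite orientation, all of these manifolds contain spheres of square $+3$, so none is Stein. Thus, the following consequences also hold for unoriented manifolds.

**Corollary 4.2.** *No algorithm decides, given a compact 2-handlebody with fundamental group $\mathbb Z^2$, whether the universal cover of its interior admits a Stein structure. Nor does any algorithm decide which of the smoothings of $V_\infty$ in Theorem 4.1(c) admit Stein structures.*

**Corollary 4.3.**

(a) *There is a compact 2-handlebody with fundamental group $\mathbb Z^2$ such that the universal cover of its interior is Stein, but no other connected cover is.*

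(b) *There is one for which the universal cover is Stein, but no Stein class is a computable function on the periodic basis $\{\alpha_o\}$.*

(c) *No algorithm decides whether the interior of a compact 2-handlebody has a finite cover that is Stein.*

*Proof of Corollaries 4.2 and 4.3.* Berger [B] proved that the existence of a tiling is undecidable, which gives Corollary 4.2. There are tile sets that admit tilings but none with a nonzero period [B], [R], and tile sets that admit tilings but no computable one [My]. The existence of a tiling invariant under a subgroup of finite index is undecidable [GK]. These three facts give Corollary 4.3. For (b), we use that the correspondence in Theorem 4.1(a) reads off each tile from finitely many values of the Chern class, as the proof will show. ∎

*Proof of Theorem 4.1.* For each $p\in\mathbb Z^2$, take a variable $u_p$ and variables $v_{p,t}$ for $t\in\tau$. We say that $t$ is *selected* at $p$ if $v_{p,t}$ and $u_p$ have opposite values. For each $p$, impose the following active clauses, where a minus sign indicates $\eta_o=-1$.

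1. The clause $(u_p,-u_q)$, for $q$ the right or upper neighbor of $p$.
2. The clause consisting of $u_p$ and all $v_{p,t}$, with positive signs.
3. The clause $(u_p,-v_{p,t},-v_{q,t'})$, whenever $q=p$ and $t\ne t'$, or $q$ is a neighbor of $p$ and the tiles $t$ at $p$ and $t'$ at $q$ do not match.

The first clauses say that all $u_p$ are equal. The second say that some tile is selected at each point. The third say that the selected tile is unique and matches its neighbors. Thus, the solutions of this formula $\Phi$, up to sign, correspond equivariantly to the tilings. Since $u_p$ is constant, a solution is $H$-invariant exactly when its tiling is.

The manifold $X(\Phi)$ is connected, and $\mathbb Z^2$ acts on it freely with compact quotient. Remove from the quotient the handles on the knots $K_o$, and call the result $Y$. Each remaining 2-handle cancels a connector, so $Y$ is a 1-handlebody. The covering determines an epimorphism from the free group $\pi_1(Y)$ to $\mathbb Z^2$. After sliding 1-handles, we may assume that two of them map to the standard basis and all others map to 0.

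Choose a cancelling circle for each of the other 1-handles. On the first two, choose the standard commutator circle, as in [G1, Figure 36]. Attaching 2-handles along these circles, with any framings, turns $Y$ into a disk bundle $E$ over the torus. By general position, we may put the circles in $(\partial Z-L)/\mathbb Z^2$. They lift to an invariant link $L'$. Frame it by Proposition 2.6, and set $X_\tau=X'/\mathbb Z^2$.

The manifold $X_\tau$ is obtained from $E$ by attaching handles along the nullhomotopic knots $K_o$. Hence, $\pi_1(X_\tau)=\mathbb Z^2$ and the universal cover is $X'$. Since the universal cover of $E$ is contractible, the classes $\alpha_o$ form a basis of $H_2(X')$. Proposition 2.6 and the proof of Theorem 2.2 now give (a). They also give (b), since a Stein structure on $\operatorname{int}X'/H$ lifts to one with an $H$-invariant Chern class.

Each step of the construction is effective. In particular, the diffeomorphisms of Lemma 2.4 are explicit. The framings in Proposition 2.6 are found by making finitely many given curves Legendrian, within given neighborhoods, for finitely many given contact structures.

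For (c), attach $CH_+$ along a 0-framed meridian of each $K_o$ in $X_\tau$. As in the proof of Theorem 3.1, the new homology classes of the universal cover are represented by tori of square 0. Every Stein class vanishes on them, so (a) and (b) persist. Up to homeomorphism of the interior, we may replace the Casson handles by ordinary 2-handles. A 2-handle on a nullhomotopic circle, together with a 0-framed meridian, has the effect of a connected sum with an $S^2$-bundle over $S^2$ [GS, Section 5.2]. At least one of these bundles is twisted, since the spherical classes $\alpha_o$ have odd square. The manifold is therefore homeomorphic to
$$\operatorname{int}E\,\#\,m(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$$
for some $m>0$. The universal cover of $\operatorname{int}E$ is $\mathbb R^4$, so that of the sum is $V_\infty$. ∎

We conclude with compact manifolds.

**Theorem 4.4.** *It is NP-hard to decide whether a finite Kirby diagram without 3- or 4-handles represents a manifold admitting a Stein domain structure. The same is true of deciding whether its interior admits a Stein structure.*

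*Proof.* Deciding whether a finite formula has a solution is NP-complete, since this problem includes not-all-equal 3-satisfiability [S]. A variable with $m$ occurrences contributes $O(m^2)$ crossings to the diagram of $X(\Phi)$, and a connector contributes a bounded number. Thus, the framed diagram can be drawn in polynomial time.

To obtain a single 0-handle, place all of the boxes in one 3-sphere. This amounts to adding 1-handles over which nothing runs, and affects neither direction of the proof of Theorem 2.2. The resulting manifold is Stein, in either sense, exactly when $\Phi$ has a solution. ∎

If 3-handles are allowed, the word problem gives undecidability directly, by a surgery argument of the kind that originated with Markov [Ma]. Unlike the preceding results, this uses only a homotopy obstruction.

**Proposition 4.5.** *No algorithm decides whether a compact, smooth 4-manifold admits a Stein domain structure, or whether its interior admits a Stein structure.*

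*Proof.* Let $\Gamma$ be a finitely presented, torsion-free group with unsolvable word problem [CM]. Let $W$ be a Stein domain with $\pi_1(W)=\Gamma$ [G1, Section 3]. Given a word $w$, choose a framed circle in $\operatorname{int}W$ representing it. Replace its tubular neighborhood by the exterior of the spun trefoil, identifying the circle direction with the meridian. Call the result $W_w$. It can be constructed algorithmically from $w$.

If $w=1$, the circle is isotopic into a ball. Then $W_w$ is the sum of $W$ with either $S^4$ or the Gluck twist on the spun trefoil, and the latter is also $S^4$ [Gl]. Thus, $W_w$ is diffeomorphic to $W$.

If $w\ne1$, then $\pi=\pi_1(W_w)$ is the amalgamated product of $\Gamma$ and the trefoil group over $\mathbb Z$. The image of $\pi_1(\partial W_w)$ lies in the proper subgroup $\Gamma$, so the universal cover $\widetilde W_w$ has disconnected boundary. By duality,
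$$H^3(W_w;\mathbb Z\pi)\cong H_1(\widetilde W_w,\partial\widetilde W_w)\ne0 .$$
Hence, $W_w$ is not homotopy equivalent to a 2-complex, whereas every Stein surface is. ∎
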